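\documentclass[11pt]{article}

\usepackage{palatino}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}

\begin{document}

\title{{\bf Approximation Thresholds for Touring, Connecting, \\ and Dominating Small Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider problems in which a tour, a tree, or a set of hyperedges must touch each of a given family of groups, and every group has at most $k$ vertices. We obtain the following results for every constant $k \geq 2$. The hardness results are reductions from Unique Games.
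\begin{itemize}
\item {\em Group TSP} is hard to approximate within $\frac{4}{3}k - \epsilon$, even in series-parallel graphs, where we give a matching $\frac{4}{3}k$-approximation. In general graphs this is the threshold for estimating the optimum if the $\frac43$ conjecture for the subtour LP is true. The earlier bounds were $k$ and about $\frac{3}{2}k$.

\item {\em Group Steiner Tree} is hard to approximate within $\frac{8}{7}k - \epsilon$ and has a $(\ln 4 + \epsilon)k$-approximation. The earlier bounds were $k$ and about $2k$.

\item In planar graphs, the approximation threshold of each of these two problems equals the worst ratio between the cost of serving a whole set of terminals and the expected cost of serving each terminal with probability $\frac1k$.

\item {\em Edge Dominating Set} in hypergraphs of rank $k$ has threshold exactly $k$ with unit weights, and $(1 \pm o(1))\, k \ln k$ with general weights.
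\end{itemize}
One reduction gives all the lower bounds. It multiplies the hardness of Hypergraph Vertex Cover by the gap of a constant-size instance of the underlying problem, even if that problem is easy.
\end{abstract}

\section{Introduction}
Under the Unique Games Conjecture (UGC,~\cite{Khot02}), the integrality gap of a convex relaxation is often the exact approximation threshold. This is known for constraint satisfaction~\cite{Raghavendra08}, for Multiway Cut and Metric Labeling~\cite{MNRS08}, and for strict CSPs such as Hypergraph Vertex Cover~\cite{KMTV11}. Routing and network design have largely stayed outside this picture. For example, the subtour LP for the metric Traveling Salesman Problem (TSP) has gap at least $\frac43$, but the standard example is a series-parallel graph, and in such graphs the problem is solvable in polynomial time.

We study the {\em group} versions of these problems, where it suffices to serve one vertex from each group. For groups of size at most $k$, the classical algorithm of Slav\'{\i}k~\cite{Slavik97} solves an LP, selects the vertices that are served to an extent of at least $\frac1k$, and serves all of them. It loses a factor $k$ in the selection and an integrality gap in the second step. The first loss is inherited from Hypergraph Vertex Cover. The second could be an artifact of the LP, particularly when the selected vertices can be served optimally. This raises the question of whether a ratio of $k$, or at least $(1+o(1))k$, is possible.

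We show that it is not, and that the two losses multiply. In several cases the product is the exact threshold. We state the hardness results assuming the UGC. A proof of the conjecture has recently been released~\cite{OpenAI26}, and with it the assumption can be dropped.

\subsection{Problems and Results}

\paragraph{Group TSP.}
The input is an undirected graph with nonnegative edge lengths and a family of vertex sets, called groups, each of size at most $k$. We seek a shortest closed walk that visits every group. The problem is also called Generalized TSP, One-of-a-Set TSP, and Errand Scheduling. Some definitions require disjoint groups. This makes no difference, because each group can be given private copies of its vertices at distance zero.

Let $\gamma$ be the integrality gap of the subtour LP. It is at least $\frac43$, it is slightly below $\frac32$~\cite{Wolsey80, KKO22}, and the {\em $\frac43$ conjecture} states that $\gamma = \frac43$. Slav\'{\i}k~\cite{Slavik97} gave a $\frac32 k$-approximation, and his argument shows that his LP estimates the optimum within a factor $\gamma k$. The best lower bound we know of is the factor $k - \epsilon$ for Hypergraph Vertex Cover~\cite{KR08}, which is the special case where the graph is a star. Safra and Schwartz~\cite{SS06} study the geometric case.

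\begin{thm}
\label{thm:tsp}
Assume the UGC. For every $k \geq 2$ and $\epsilon > 0$, Group TSP with groups of size at most $k$ is NP-hard to approximate within $\frac43 k - \epsilon$, even in series-parallel graphs. In series-parallel graphs it has a polynomial-time $\frac43 k$-approximation.
\end{thm}

For general graphs we do not close the gap unconditionally. However, a better hardness factor for estimating the optimum would refute the $\frac43$ conjecture, unless $\mathrm{P} = \mathrm{NP}$.

\paragraph{Group Steiner Tree.}
Here the solution is a tree instead of a closed walk. For unrestricted groups the approximability is polylogarithmic~\cite{GKR00, HK03}. For groups of size at most $k$, a ratio of $2k$ is due to Slav\'{\i}k~\cite{Slavik97}; see also Pop, Kern and Still~\cite{PKS01} on the Generalized Minimum Spanning Tree. The same rounding can be applied to the bidirected cut relaxation, whose gap is now known to be below $2$~\cite{BGT24}. The known lower bound is again $k - \epsilon$. We improve both sides.

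\begin{thm}
\label{thm:steiner}
For every $k \geq 2$ and $\epsilon > 0$, Group Steiner Tree with groups of size at most $k$ has a polynomial-time $(\ln 4 + \epsilon)k$-approximation. Assuming the UGC, it is NP-hard to approximate within $\frac87 k - \epsilon$.
\end{thm}

\paragraph{Planar Graphs.}
Fix one of the two problems and a class $\calG$ of graphs. Let $\Gamma_k(\calG)$ be the supremum, over rooted graphs in $\calG$, edge lengths and terminal sets, of the cost of serving all terminals divided by the expected cost of a random solution that serves each terminal with probability at least $\frac1k$. Definition~\ref{def:gadget} makes this precise.

We say that $\calG$ is {\em closed under gluing} if taking copies of a graph in $\calG$ and identifying the copies of one vertex gives a graph in $\calG$. In the {\em prize-collecting} version of TSP or Steiner Tree there are no groups, and one minimizes the length of the solution plus the penalties of the vertices it misses.

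\begin{thm}
\label{thm:class}
Let $k \geq 2$ and $\epsilon>0$. Suppose that $\calG$ is closed under gluing and that the prize-collecting problem has a PTAS on $\calG$. Then the group problem on $\calG$ has a polynomial-time $(\Gamma_k(\calG) + \epsilon)$-approximation. Assuming the UGC, it is NP-hard to approximate within $\Gamma_k(\calG) - \epsilon$.
\end{thm}

Bateni et al.~\cite{BCEHKM11} gave such a PTAS for both problems in planar graphs, so the theorem characterizes the planar thresholds. For Group TSP the planar threshold lies between $\frac43 k$ and $\gamma k$.

\paragraph{Edge Domination.}
Given a hypergraph of rank $k$, meaning that each edge has at most $k$ vertices, {\em Edge Dominating Set} asks for a minimum-weight set of edges that intersects every edge. For $k = 2$ there is a $2$-approximation even with weights~\cite{FN02}, and Dudycz, Lewandowski and Marcinkowski~\cite{DLM19} proved that it is optimal under the UGC. For larger $k$, a maximal matching gives ratio $k$ with unit weights. With general weights, LP rounding gives $k H_k$, where $H_k$ is the harmonic number (see~\cite{FN05}). Both algorithms turn out to be essentially optimal.

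\begin{thm}
\label{thm:eds}
Assume the UGC and let $\epsilon > 0$. Edge Dominating Set in hypergraphs of rank $k$ is NP-hard to approximate
\begin{enumerate}
\item within $k - \epsilon$ with unit weights, for every $k \geq 2$;
\item within $(1 - \epsilon) k \ln k$ with general weights, for every sufficiently large constant $k$.
\end{enumerate}
\end{thm}

\subsection{Techniques}
Consider two vertices joined by three long paths of length $n$, and make one of the two the root. A tour of any two paths has length $2n$, while a tour of all three has length almost $4n$. If we tour each pair of paths with probability $\frac{1}{2k}$ and otherwise stay at the root, then each inner vertex is visited with probability $\frac1k$, at expected length $\frac{3n}{k}$. The ratio of the two costs tends to $\frac43 k$.

Our hard instance consists of many copies of this graph, glued at the root. A copy is indexed by a long string of samples from the above distribution. In the completeness case, a labeling of Unique Games selects one position of the string, and each copy follows the sample in that position. In the soundness case, hitting all groups requires visiting nearly all terminals, so nearly every copy must be toured completely. Only the groups depend on the constraints of Unique Games. The graph therefore keeps the structure of the small example, including planarity.

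The idea of indexing a dictatorship test by samples from a fractional solution is that of Kumar et al.~\cite{KMTV11}. Our soundness analysis is the one that Khot and Regev~\cite{KR08} developed for Hypergraph Vertex Cover, following Dinur and Safra~\cite{DS05}. What we add is to treat the entire set of terminals served in one copy as a single variable with a nonlinear cost. The three-path graph is the classical gap example for the subtour LP, and our example for Steiner trees is Skutella's graph~\cite{KPT11}.

For the algorithm of Theorem~\ref{thm:steiner}, we would like to use the hypergraphic LP for Steiner Tree~\cite{BGRS13, GORZ12}, but that LP is defined only after the terminals are fixed. We therefore fix tentative terminals and turn a dual solution into {\em cost shares}, as is done for traveling salesman games~\cite{FFHK98}. The shares either pay for a good tree or give a linear inequality that rules out the current fractional selection. This is an instance of the round-or-cut method~\cite{CFLP00}.

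\section{Preliminaries}
\paragraph{Rooted Costs.}
Edge lengths are nonnegative integers, and $\len(F)$ is the length of a tree or walk $F$. A graph is {\em series-parallel} if it has no $K_4$ minor. Our algorithms try every vertex as the root $r$, so we may assume that an optimal solution contains $r$ and that the graph $G=(V,E)$ is connected. The case $\OPT = 0$ is easy to detect, and we assume $\OPT > 0$.

For $S \subseteq V$, let $c(S)$ be the least length of a solution containing $S \cup \{r\}$. A solution is a closed walk or a tree, according to the problem. The function $c$ is monotone. For a vector $y$ we write $y(S) = \sum_{v \in S} y_v$.

\paragraph{Gadgets.}
The following notion of a gap instance is the input to our reduction.

\begin{defi}
\label{def:gadget}
A {\em $k$-gadget} $(P, c, \mu)$ consists of a finite set $P$ of terminals, a monotone function $c : 2^P \to \QQ_{\geq 0}$, and a distribution $\mu$ on subsets of $P$ with rational probabilities, such that $\E_{S \sim \mu}[c(S)] > 0$ and $\Pr_{S \sim \mu}[t \in S] \geq \frac1k$ for all $t \in P$. Its {\em gap} is $c(P) / \E_{S \sim \mu}[c(S)]$. We define $\Gamma_k(\calG)$ as the supremum of the gaps of the $k$-gadgets in which $c$ is the rooted cost in a graph of $\calG$.
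\end{defi}

We can make every marginal exactly $\frac1k$ by dropping each terminal from $S$ independently with a suitable probability. By monotonicity, this does not increase the expected cost.

\paragraph{Monotone Families.}
For $0 < q < 1$, let $\nu_q$ be the distribution of a subset of $[R]$ that contains each element independently with probability $q$. A family $\calF \subseteq 2^{[R]}$ is {\em monotone} if it is closed under supersets. In that case $\nu_q(\calF)$ is nondecreasing in $q$. An element $j$ is {\em pivotal} for $Y$ if $Y \cup \{j\} \in \calF$ and $Y \setminus \{j\} \notin \calF$. Let $\Inf_j^q[\calF]$ be the probability of this event for $Y \sim \nu_q$. We use two standard results.

\begin{thm}[Russo~\cite{Russo82}]
\label{thm:russo}
Every monotone $\calF$ satisfies $\frac{d}{dq} \nu_q(\calF) = \sum_j \Inf_j^q[\calF]$.
\end{thm}

\begin{thm}[Friedgut~\cite{Friedgut98}]
\label{thm:friedgut}
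For all $a, \xi, K > 0$ there is an integer $m \geq 1$ with the following property. If $q \in [a, 1 - a]$ and a monotone $\calF$ has $\sum_j \Inf_j^q[\calF] \leq K$, then there are a set $J$ with $|J| \leq m$ and a family $\calF'$ such that $\nu_q(\calF \triangle \calF') \leq \xi$ and membership of $Y$ in $\calF'$ depends only on $Y \cap J$.
\end{thm}

\paragraph{Organization.}
Sections~\ref{sec:tsp},~\ref{sec:steiner} and~\ref{sec:eds} each give a gadget and an algorithm for one problem. Section~\ref{sec:planar} gives the algorithm of Theorem~\ref{thm:class}. Section~\ref{sec:ug} converts gadgets into hardness and completes the proofs.

\section{Group TSP}
\label{sec:tsp}

\paragraph{Gadget.}
For $n \geq 2$, join the root $r$ to another vertex by three internally disjoint paths, each with $n$ edges of length $1$. Let $P$ be the set of internal vertices of the paths. For each of the three pairs of paths, $\mu$ outputs their internal vertices with probability $\frac{1}{2k}$. With the remaining probability it outputs $\emptyset$. Every terminal has marginal $\frac1k$, and $\E_{S \sim \mu}[c(S)] \leq \frac{3n}{k}$.

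\begin{lem}
\label{lem:theta}
$c(P) \geq 4n - 2$.
\end{lem}
\begin{proof}
Consider the edge multiplicities of a closed walk containing $P \cup \{r\}$. All degrees are even, so the multiplicities along one path have the same parity. An odd path contributes at least $n$. On an even path at most one edge is unused, since the vertices between two unused edges would be cut off from $r$. Hence an even path contributes at least $2n - 2 \geq n$. The degree of $r$ is even, so at least one path is even.
\end{proof}

The gap is thus at least $\frac{4n - 2}{3n}k$, which tends to $\frac43 k$.

\paragraph{Algorithm.}
We use Slav\'{\i}k's relaxation. Let $\LP$ be the minimum of $\sum_e \len(e) x_e$ over $x, y \geq 0$ with
\[
y(g) \geq 1 \ \text{ for each group } g, \qquad x(\delta(U)) \geq 2 y_v \ \text{ for all } v \in U \subseteq V \setminus \{r\}.
\]
It is solvable in polynomial time, and $\LP \leq \OPT$. For an optimal $(x,y)$, the set $T = \{r\} \cup \{v : y_v \geq \frac1k\}$ meets every group, and $kx$ has value at least $2$ on every cut that separates $T$. If $T = \{r\}$ we are done. Otherwise we apply the following theorem.

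\begin{thm}[Ba\"{\i}ou and Mahjoub~\cite{BM97}]
Let $G$ be a series-parallel multigraph and $T \subseteq V$. The polytope of all $z \in [0,1]^E$ with $z(\delta(U)) \geq 2$ for every cut separating $T$ is integral.
\end{thm}

Replace each edge $e$ by two parallel copies. Giving each copy the value $\min(1, kx_e/2)$ yields a point of this polytope. An optimal vertex is therefore a multigraph of length at most $k \cdot \LP$ in which $T$ lies within one $2$-edge-connected component $H$.

Let $O$ be the set of odd-degree vertices of $H$. A cut of $H$ with an odd number of vertices of $O$ on one side has odd size, and so has at least three edges. By the theorem of Edmonds and Johnson~\cite{EJ73}, the all-$\frac13$ vector dominates a convex combination of $O$-joins of $H$. Adding a shortest $O$-join to $H$ gives a closed walk through $T$ of length at most $\frac43 k \cdot \LP$. This proves the algorithmic part of Theorem~\ref{thm:tsp}.

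\section{Group Steiner Tree}
\label{sec:steiner}

\paragraph{Gadget.}
Let $P = \mathbb{F}_2^3 \setminus \{0\}$. For each nonzero $a \in \mathbb{F}_2^3$, add a vertex $s_a$ adjacent to $r$ and to the four terminals in $S_a = \{t : \langle a, t \rangle = 1\}$. All edges have length $1$. The distribution $\mu$ outputs each $S_a$ with probability $\frac{1}{4k}$, and otherwise outputs $\emptyset$. Each terminal lies in four of the seven sets, so its marginal is $\frac1k$. Since $c(S_a) \leq 5$, the expected cost is at most $\frac{35}{4k}$.

Any two vectors of $\mathbb{F}_2^3$ are orthogonal to a common nonzero vector. A tree containing $P \cup \{r\}$ therefore uses at least three vertices $s_a$, and has at least eleven vertices. Hence $c(P) \geq 10$, and the gap is at least $\frac87 k$.

\paragraph{Algorithm.}
We first construct the cost shares.

\begin{lem}
\label{lem:shares}
Fix $\beta > \ln 4$. Given $T \subseteq V \setminus \{r\}$, one can compute in deterministic polynomial time a tree $F^T$ containing $T \cup \{r\}$ and a vector $\pi^T \geq 0$ supported on $T$ such that
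\[
\len(F^T) \leq \beta \cdot \pi^T(T) \qquad \text{and} \qquad \pi^T(S) \leq c(S) \ \text{ for all } S \subseteq V.
\]
\end{lem}
\begin{proof}
Choose a rational $\epsilon > 0$ with $(\ln 4 + \epsilon)(1 + \epsilon) \leq \beta$, and let $h = 2^{\lceil 1/\epsilon \rceil}$. Write $\st(K)$ for the length of a shortest tree containing $K$. A {\em component} is a pair $(K, s)$ with $s \in K \subseteq T \cup \{r\}$ and $2 \leq |K| \leq h$. It {\em leaves} a set $U \subseteq T$ if $K \cap U \neq \emptyset$ and $s \notin U$. The directed component relaxation is
\[
\min \sum_{(K,s)} \st(K)\, x_{K,s} \quad \text{subject to} \quad \sum_{(K,s) \text{ leaves } U} x_{K,s} \geq 1 \ \ (\emptyset \neq U \subseteq T), \qquad x \geq 0.
\]
Let $\Lambda$ be its value. We rely on three known facts. (The usual convention that terminals are leaves of components is met by replacing each terminal with a pendant copy at distance zero.)
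\begin{itemize}
\item The constraints can be separated in polynomial time~\cite{BGRS13}. Hence an optimal dual solution $(z_U)$ with polynomial support can be computed~\cite{GLS88}.
\item A tree containing $T \cup \{r\}$ of length at most $(\ln 4 + \epsilon)\Lambda$ can be computed in deterministic polynomial time~\cite{GORZ12}.
\item For each $S \subseteq T$ there is a connected hypergraph on $S \cup \{r\}$ whose edges $K$ have size at most $h$ and satisfy $\sum_K \st(K) \leq (1 + \epsilon) c(S)$~\cite{BD97}.
\end{itemize}
Let $F^T$ be the tree from the second fact. Assign each set $U$ to one of its elements, and let $\pi^T_v$ be the sum of $z_U / (1 + \epsilon)$ over the sets assigned to $v$. Then $\pi^T(T) = \Lambda / (1 + \epsilon)$, which gives the first inequality.

For the second, monotonicity lets us assume $S \subseteq T$. Take the hypergraph from the third fact. In each edge $K$, let $s(K)$ be a vertex closest to $r$, where distance counts hyperedges. Suppose $U \subseteq T$ meets $S$, and let $v$ be a vertex of $U \cap S$ closest to $r$. The first edge $K$ on a shortest path from $v$ to $r$ has $s(K)$ strictly closer to $r$ than $v$, so $(K, s(K))$ leaves $U$. Dual feasibility now gives
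\[
(1 + \epsilon)\, \pi^T(S) \leq \sum_{U : U \cap S \neq \emptyset} z_U \leq \sum_K \ \sum_{U : (K, s(K)) \text{ leaves } U} z_U \leq \sum_K \st(K) \leq (1 + \epsilon)\, c(S). \qedhere
\]
\end{proof}

For an integer $B$, define the polytope
\[
Q_B = \Big\{ y \in [0,1]^V : \ y(g) \geq 1 \text{ for each group } g, \quad \sum_v \pi^T_v y_v \leq B \text{ for each } T \subseteq V \setminus \{r\} \Big\}.
\]
Its inequalities have polynomial encoding length. If $B \geq \OPT$, then by Lemma~\ref{lem:shares} it contains the indicator vector of the vertices of an optimal tree.

Run the ellipsoid method on $Q_B$. Given $y$, first check the bounds and the group constraints. If they hold, let $T = \{v \neq r : y_v \geq \frac1k\}$, so that $F^T$ meets every group. If the inequality for this $T$ is violated, return it as a separating hyperplane. Otherwise stop and output $F^T$, which satisfies
\[
\len(F^T) \leq \beta\, \pi^T(T) \leq \beta k \sum_v \pi^T_v y_v \leq \beta k B.
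\]
In polynomial time we either obtain such a tree or learn that $Q_B$ is empty, and hence that $B < \OPT$. Binary search finds a $B$ for which the run succeeds while the run for $B - 1$ fails. Then $B \leq \OPT$, which proves the algorithmic part of Theorem~\ref{thm:steiner}.

\section{Edge Domination}
\label{sec:eds}

\paragraph{Gadget.}
For general weights we use the standard random gap instance for Set Cover.

\begin{lem}
\label{lem:cover}
Fix an integer $b \geq 4$, let $k$ be sufficiently large, and put $d = \lfloor (b - 3) \ln k \rfloor$. There are subsets $A_1, \dots, A_{bd}$ of a set $P$ of size $k - 1$ such that each element lies in exactly $d$ of them and no $d$ of them cover $P$.
\end{lem}
\begin{proof}
Put each element, independently, into a uniformly random collection of $d$ of the sets. A fixed collection of $d$ sets misses a given element with probability
\[
\prod_{i = 0}^{d - 1} \Big(1 - \frac{d}{bd - i}\Big) \geq \Big(1 - \frac{1}{b - 1}\Big)^d \geq e^{-d/(b - 2)} \geq k^{-1 + 1/(b - 2)}.
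\]
It therefore covers $P$ with probability at most $\exp(-k^{1/(b-2)}/2)$. There are at most $2^{bd} \leq k^{b^2}$ collections, so a union bound completes the proof.
\end{proof}

Let $c(S)$ be the least number of sets $A_j$ needed to cover $S$. Let $\mu$ output each $A_j$ with probability $\frac{1}{kd}$, and otherwise $\emptyset$. This is possible for $k \geq b$. All marginals are $\frac1k$, and the expected cost is at most $\frac{b}{k}$. Since $c(P) \geq d + 1$, the gap is at least $(1 - \frac3b) k \ln k$.

For unit weights we use the trivial gadget with $P = \{t\}$ and $c(S) = |S|$, in which $t$ is chosen with probability $\frac1k$.

\paragraph{Algorithm.}
We recall the two known upper bounds. A maximal matching is dominating, and each edge of an optimal solution meets at most $k$ of its edges. This gives ratio $k$ for unit weights.

With weights, solve the LP that requires $\sum_{f : f \cap e \neq \emptyset} x_f \geq 1$ for every edge $e$. The vertices $v$ with $\sum_{f \ni v} x_f \geq \frac1k$ meet every edge, and $kx$ covers them fractionally. The greedy algorithm for Set Cover then gives ratio $k H_k$.

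\section{Planar Graphs}
\label{sec:planar}
We prove the algorithmic part of Theorem~\ref{thm:class}. Write $\Gamma = \Gamma_k(\calG)$.

We first check that $\Gamma \leq 3k$. For a gadget with tree costs, Lemma~\ref{lem:shares} with $T = P \setminus \{r\}$ and $\beta = \frac32$ gives
\[
c(P) \leq \tfrac32 \pi^T(P) \leq \tfrac32 k \E_{S \sim \mu}[\pi^T(S)] \leq \tfrac32 k \E_{S \sim \mu}[c(S)].
\]
Tour costs lie between tree costs and twice tree costs, so the bound $3k$ holds for both problems.

Fix a rational $0 < \epsilon < \frac{1}{12k}$. By trying powers of $1 + \epsilon$ and keeping the best solution found, we may assume that we know $B$ with $\OPT \leq B \leq (1 + \epsilon)\OPT$. Below, $F$ ranges over trees containing $r$, or over closed walks containing $r$ that use each edge at most twice. It need not meet the groups. We use the PTAS as an approximate separation oracle, in the manner of Carr and Vempala~\cite{CV02}.

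\begin{lem}
\label{lem:distribution}
One can compute in polynomial time a distribution over solutions $F$ such that $\E[\len(F)] \leq (1 + 2\epsilon)B$ and every group contains a vertex $v$ with $\Pr[v \in V(F)] \geq \frac1k - \epsilon$.
\end{lem}
\begin{proof}
Consider the following system in variables $p_g \geq 0$, one per group, with one inequality per $F$:
\begin{equation}
\label{eq:system}
\len(F) + \sum_g p_g \Big( |g \setminus V(F)| - (1 + \epsilon)(|g| - 1) \Big) \geq (1 + 2\epsilon) B.
\end{equation}
Given $p \geq 0$, assign the penalty $\sum_{g \ni v} p_g$ to each $v \neq r$, and a prohibitive penalty to $r$. An optimal solution of the group problem has prize-collecting cost at most $B + \sum_g p_g (|g| - 1)$. The PTAS thus returns an $F$ for which the left side of~\eqref{eq:system} is at most $(1 + \epsilon)B$.

So we can find a violated inequality for every $p$, and the ellipsoid method produces an infeasible subsystem of polynomial size. By Farkas' lemma, there is a distribution on the solutions in this subsystem with $\E[\len(F)] < (1 + 2\epsilon)B$ and $\E[|g \setminus V(F)|] \leq (1 + \epsilon)(|g| - 1)$ for all $g$. It can be found by linear programming. It satisfies $\E[|g \cap V(F)|] \geq 1 - \epsilon |g|$, and averaging over the vertices of $g$ finishes the proof.
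\end{proof}

Let $T$ be the set of vertices served with probability at least $\frac1k - \epsilon$. It meets every group. We bound $c(T)$, which we may assume is positive.

Let $\mu$ output $T$ with probability $2\epsilon$, and otherwise output $V(F) \cap T$ for a random $F$ from Lemma~\ref{lem:distribution}. Each marginal is at least $2\epsilon + (1 - 2\epsilon)(\frac1k - \epsilon) \geq \frac1k$, so $(T, c, \mu)$ is a $k$-gadget. By the definition of $\Gamma$,
\[
c(T) \leq \Gamma \cdot \big( (1 + 2\epsilon) B + 2\epsilon\, c(T) \big), \qquad \text{and hence} \qquad c(T) \leq \frac{1 + 2\epsilon}{1 - 6k\epsilon}\, \Gamma B.
\]
Finally, run the PTAS with prohibitive penalties on $T \cup \{r\}$ and zero penalties elsewhere. It returns a solution of length at most $(1 + \epsilon)c(T)$ that meets every group. The ratio tends to $\Gamma$ as $\epsilon \to 0$. The algorithm does not need to know $\Gamma$.

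\section{Unique Games Hardness}
\label{sec:ug}

\subsection{Unique Games}
An instance of Unique Games is a bipartite graph $(U \cup W, E_{\mathsf{UG}})$ together with a permutation $\sigma_e$ of $[R]$ for each edge $e$. A labeling $\lambda : U \cup W \to [R]$ satisfies $e = (u, w)$ if $\lambda(u) = \sigma_e(\lambda(w))$. Khot and Regev~\cite{KR08} showed that the UGC is equivalent to the following statement.

\begin{conj}
\label{conj:ug}
For every $\eta > 0$ there is $R \geq 2$ such that it is NP-hard to distinguish the following cases, for instances in which all vertices of $W$ have the same positive degree.
\begin{itemize}
\item Yes: Some labeling satisfies every edge incident on a set $W' \subseteq W$ with $|W'| \geq (1 - \eta)|W|$.
\item No: Every labeling satisfies at most an $\eta$ fraction of the edges.
\end{itemize}
\end{conj}

\subsection{General Reduction}
Fix a $k$-gadget $(P, c, \mu)$ with all marginals exactly $\frac1k$, and an integer $N \geq 2$. Since $\mu$ is rational, it is the image of the uniform distribution on a finite set $\Omega_0$ under some map $S_0 : \Omega_0 \to 2^P$. Let $\Omega = \Omega_0 \times [N]$, and define
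\[
S(\omega, j) = \begin{cases} P & \text{if } j = 1, \\ S_0(\omega) & \text{otherwise.} \end{cases}
\]
For a uniform element of $\Omega$, each terminal is absent from this set with probability $p := (1 - \frac1N)(1 - \frac1k)$.

Given an instance of Unique Games, we construct a family of groups as follows.
\begin{itemize}
\item The index set is $I = W \times \Omega^R$, and the ground set is $I \times P$. Each index stands for one copy of the gadget.
\item Choose $t \in P$, a vertex $u \in U$, edges $e_1 = (u, w_1), \dots, e_k = (u, w_k)$, and strings $x^1, \dots, x^k \in \Omega^R$. Repetitions are allowed. The set $\{(w_i, x^i, t) : i \in [k]\}$ is a group whenever
\begin{equation}
\label{eq:group}
\text{for every } a \in [R] \text{ there is } i \in [k] \text{ with } t \in S\big(x^i_{\sigma_{e_i}^{-1}(a)}\big).
\end{equation}
\end{itemize}
Groups have size at most $k$. The construction takes polynomial time, because $k$, $R$, $P$ and $\Omega$ are fixed. A {\em hitting set} is a set $H \subseteq I \times P$ that meets every group. For $\iota \in I$, let $H_\iota = \{t : (\iota, t) \in H\}$, and define
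\[
\mathsf{cost}(H) = \sum_{\iota \in I} c(H_\iota).
\]

\subsection{Completeness}
\begin{lem}
\label{lem:yes}
In the Yes case, with labeling $\lambda$, the set
\[
H^* = \{ (w, x, t) : w \notin W' \text{ or } t \in S(x_{\lambda(w)}) \}
\]
is a hitting set, and $\mathsf{cost}(H^*) \leq |I| \big( \E_{S \sim \mu}[c(S)] + (\frac1N + \eta)\, c(P) \big)$.
\end{lem}
\begin{proof}
A group is hit if one of its $w_i$ lies outside $W'$. Otherwise $\sigma_{e_i}^{-1}(\lambda(u)) = \lambda(w_i)$ for all $i$, and~\eqref{eq:group} with $a = \lambda(u)$ shows that the group is hit. For $w \in W'$ and uniform $x$, the set $H^*_{(w,x)}$ is $P$ with probability $\frac1N$ and is drawn from $\mu$ otherwise. The indices with $w \notin W'$ form at most an $\eta$ fraction of $I$.
\end{proof}

\subsection{Soundness}
The first lemma attaches a short list of coordinates to each large monotone family. It is the core argument of~\cite{DS05, KR08}, and we prove the form that we need.

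\begin{lem}
\label{lem:list}
For every $\delta > 0$ there are $m$ and $M$, depending only on $k$, $p$ and $\delta$, with the following property. Every monotone $\calF \subseteq 2^{[R]}$ with $\nu_p(\calF) \geq \delta$ has sets $J \subseteq L \subseteq [R]$ with $|J| \leq m$ and $|L| \leq M$ such that, for all $Z \subseteq [R] \setminus L$ with $|Z| \leq km$,
\[
\Pr_{Y \sim \nu_{1 - 1/k}} \big[ (Y \setminus Z) \cup J \in \calF \big] > 1 - \frac1k.
\]
\end{lem}
\begin{proof}
Let $K = 1/(1 - \frac1k - p)$. By Theorem~\ref{thm:russo} and the mean value theorem, some $q \in [p, 1 - \frac1k]$ has $\sum_j \Inf_j^q[\calF] \leq K$. Apply Theorem~\ref{thm:friedgut} with $a = \min(p, \frac1k)$ and $\xi = \frac{\delta}{3k + 1}$ to obtain $m$, $J$ and $\calF'$.

Let $Y \sim \nu_q$. Since $\nu_q(\calF) \geq \delta$,
\[
\Pr[Y \notin \calF \mid Y \in \calF'] \leq \frac{\xi}{\delta - \xi} = \frac{1}{3k}.
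\]
Thus, conditioned on some value of $Y \cap J$, the event $Y \in \calF$ has probability at least $1 - \frac{1}{3k}$. By monotonicity, $\Pr[Y \cup J \in \calF] \geq 1 - \frac{1}{3k}$.

Put $\tau = p^m k^{-km} / (3k^2 m)$ and $L = J \cup \{j : \Inf_j^q[\calF] \geq \tau\}$. Then $|L| \leq M := m + K/\tau$. Given $Z = \{z_1, \dots, z_s\}$ as in the statement, delete its elements from $Y \cup J$ one at a time. The probability of leaving $\calF$ at step $i$ is at most
\[
\Pr\big[z_i \text{ is pivotal for } Y \ \big|\ J \subseteq Y, \ z_1, \dots, z_{i-1} \notin Y\big] \leq \frac{\tau}{q^{|J|}(1 - q)^{i - 1}} \leq \frac{1}{3k^2 m}.
\]
Summing over at most $km$ steps gives $\Pr[(Y \setminus Z) \cup J \in \calF] \geq 1 - \frac{2}{3k}$. This event is monotone in $Y$, so the bound remains true when $q$ is raised to $1 - \frac1k$.
\end{proof}

\begin{lem}
\label{lem:no}
Let $\delta > 0$ and $\eta < \delta / (kM^2)$. In the No case, every hitting set $H$ satisfies $\mathsf{cost}(H) \geq |I| (1 - 2\delta |P|)\, c(P)$.
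\end{lem}
\begin{proof}
It suffices to show that each $t \in P$ is missing from $H_\iota$ for at most a $2\delta$ fraction of the indices $\iota$. Suppose this fails for $t$. Call $w \in W$ {\em heavy} if $(w, x, t) \notin H$ for at least a $\delta$ fraction of the strings $x$. At least a $\delta$ fraction of $W$ is heavy. Call an edge heavy if its endpoint in $W$ is heavy. By regularity, at least a $\delta$ fraction of the edges are heavy.

For $x \in \Omega^R$, let $D(x) = \{j : t \notin S(x_j)\}$. For uniform $x$, this set has distribution $\nu_p$. For heavy $w$, let $\calF_w$ consist of all supersets of the sets $D(x)$ with $(w, x, t) \notin H$. Then $\calF_w$ is monotone and $\nu_p(\calF_w) \geq \delta$. Let $J_w \subseteq L_w$ be given by Lemma~\ref{lem:list}. For a heavy edge $e = (u, w)$, let $\calF_e$, $J_e$ and $L_e$ be the images of $\calF_w$, $J_w$ and $L_w$ under $\sigma_e$.

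We claim that no $u \in U$ has heavy edges $e_1, \dots, e_k$, with repetitions allowed, whose lists $L_{e_1}, \dots, L_{e_k}$ are pairwise disjoint. Suppose it does. Color each element of $[R]$ independently and uniformly with one of $k$ colors, and let $Y_i$ be the set of elements whose color is not $i$. Define
\[
Z_i = \bigcup_{i' \neq i} J_{e_{i'}}, \qquad X_i = (Y_i \setminus Z_i) \cup J_{e_i}.
\]
Each $Y_i$ has distribution $\nu_{1 - 1/k}$, and $Z_i$ is a set of at most $km$ elements disjoint from $L_{e_i}$. By Lemma~\ref{lem:list} and a union bound, some coloring has $X_i \in \calF_{e_i}$ for all $i$.

The sets $X_i$ have no common element. Indeed, an element of $J_{e_i}$ is absent from $X_{i'}$ for every $i' \neq i$, and any other element is absent from the set indexed by its color. Write $e_i = (u, w_i)$. By the definition of $\calF_{e_i}$, there are strings $x^i$ with $(w_i, x^i, t) \notin H$ and $\sigma_{e_i}(D(x^i)) \subseteq X_i$. These strings satisfy~\eqref{eq:group}, so they define a group that $H$ misses. This contradiction proves the claim.

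Taking $e_1 = \dots = e_k$ in the claim shows that all lists are nonempty. For each $u$, choose a maximal family of heavy edges at $u$ with pairwise disjoint lists, and let $L_u$ be the union of their lists. Then $|L_u| \leq kM$, and $L_u$ meets $L_e$ for every heavy edge $e$ at $u$.

Label each heavy $w$ uniformly from $L_w$ and each $u$ with $L_u \neq \emptyset$ uniformly from $L_u$, independently. Label the other vertices arbitrarily. Each heavy edge is satisfied with probability at least $1/(kM^2)$. Some labeling therefore satisfies more than an $\eta$ fraction of the edges, a contradiction.
\end{proof}

\subsection{Final Results}
Choose first $\delta$ small and $N$ large, and then $\eta$ small. This order is valid because $M$ does not depend on $R$. Lemmas~\ref{lem:yes} and~\ref{lem:no} then give the following.

\begin{thm}
\label{thm:general}
Assume the UGC and fix a $k$-gadget with gap $\alpha$. For every $\epsilon > 0$, given an index set $I$ and groups of size at most $k$ in $I \times P$, it is NP-hard to approximate the minimum cost of a hitting set within $\alpha - \epsilon$.
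\end{thm}

\paragraph{Group TSP and Group Steiner Tree.}
Suppose the gadget comes from a rooted graph. Take one copy of the graph for each $\iota \in I$, identify the roots, and regard $(\iota, t)$ as the vertex $t$ of copy $\iota$. Keep the groups of the reduction and add the group $\{r\}$.

The copies meet only at $r$. Hence every solution splits into one rooted solution per copy, and such solutions can always be combined. The optimum thus equals the minimum cost of a hitting set. Gluing copies at a vertex creates no $K_4$ minor. The gadgets of Sections~\ref{sec:tsp} and~\ref{sec:steiner} now give the hardness in Theorems~\ref{thm:tsp} and~\ref{thm:steiner}. Gadgets from $\calG$ whose gaps approach $\Gamma_k(\calG)$ give the hardness in Theorem~\ref{thm:class}.

\paragraph{Weighted Edge Domination.}
Use the Set Cover gadget of Section~\ref{sec:eds}. The hypergraph has vertex set $(I \times P) \cup \{z\}$, where $z$ is a new vertex. For each $\iota \in I$ and each set $A_j$, it has the edge $\{z\} \cup (\{\iota\} \times A_j)$ of weight $1$. Each group is an edge of weight $|I| \cdot c(P)$. The rank is at most $k$, since $|P| = k - 1$.

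Any hitting set $H$ can be covered by $\mathsf{cost}(H) \geq 1$ edges of weight $1$. These edges dominate the groups, and they dominate all other edges through $z$. Conversely, a dominating set that uses a group has weight at least $\mathsf{cost}(I \times P)$. One that uses no group covers a hitting set $H$ and has weight at least $\mathsf{cost}(H)$. So the optimum again equals the minimum cost of a hitting set. Taking $b$ large proves the second part of Theorem~\ref{thm:eds}.

\paragraph{Unweighted Edge Domination.}
Use the trivial gadget, represented by $\Omega_0 = \ZZ_k$ with $S_0(0) = \{t\}$ and $S_0(\omega) = \emptyset$ for $\omega \neq 0$. The edges of the hypergraph are the groups. The union of a dominating set of edges is a hitting set. In the No case, Lemma~\ref{lem:no} therefore shows that at least $(1 - 2\delta)|I|/k$ edges are needed.

In the Yes case we partition $H^*$ into edges, as was done for graphs in~\cite{DLM19}. Let $\ZZ_k$ act on $\Omega = \ZZ_k \times [N]$ by shifting the first component. Extend the action to the vertices $(w, x, t)$ as follows. If $w \in W'$, shift every coordinate of $x$ except $\lambda(w)$. If $w \notin W'$, shift every coordinate. The action preserves $H^*$, and all orbits have size $k$ because $R \geq 2$.

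Each orbit in $H^*$ satisfies~\eqref{eq:group}, with $e_1 = \dots = e_k$ any edge at $w$. To see this, note that a shifted coordinate has first component $0$ in some member of the orbit, and an unshifted coordinate has $t \in S(x_{\lambda(w)})$ by the definition of $H^*$. The orbits in $H^*$ are thus edges, and their union is a hitting set. They form a dominating set of size
\[
\frac{|H^*|}{k} \leq \Big(\frac1k + \frac1N + \eta\Big) \frac{|I|}{k}.
\]
The ratio between the two cases tends to $k$, which proves the first part of Theorem~\ref{thm:eds}.

\end{document}
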